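\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\vsat}{v_\text{sat}}
\newcommand{\pc}{p_\mathrm{c}}
\newcommand{\ps}{p_\mathrm{s}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\upd}{\mathrm{d}}

\begin{document}

\title{Existence and order of the depinning transition in a ferromagnetic thin film model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we obtain exact results for the magnetic domain wall model of Torres and Buceta, which has so far been studied by simulation. The model combines a relaxation rule, applied with probability $c$, with a field-driven rule. For every $c<1$ we prove that a depinning transition exists: the wall is pinned at low dipole density and advances ballistically at high density. The dynamics does not preserve the order between walls, and our multiscale proof uses no comparison principle. For the purely field-driven wall ($c=0$) we prove that the saturation velocity is either zero or larger than a positive constant. The transition is then discontinuous, with velocity exponent $\theta=0$, in contrast with the continuous transition ($\theta\simeq0.037$) reported at $c=0.1$. At $c=0$ we also show that the relation $\beta+\delta=1$ between the growth and velocity-decay exponents can hold only with $\beta=1$ and $\delta=0$. For $c>0$ we do not determine the exponents, but we identify the only waiting time whose divergence could make the transition continuous.
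\end{abstract}

\section{Introduction}

A magnetic domain wall (MDW) driven through a disordered ferromagnet advances by jumps between metastable states. If the disorder is strong enough the wall stops, and otherwise it acquires a mean velocity $\vsat$. The two regimes are separated by the depinning transition, which is usually continuous: $\vsat\sim f^\theta$ with $\theta>0$, where $f$ is the reduced force. Continuous transitions are commonly assigned to an isotropic class, represented by the quenched Edwards-Wilkinson (QEW) equation, or to an anisotropic class, represented by the quenched Kardar-Parisi-Zhang (QKPZ) equation \cite{Amaral,TKD}.

Buceta and Muraca (BM) proposed a lattice model of MDW avalanches in thin films \cite{BM}. Its parameters are the density $p$ of dipoles and the probability $c$ of a relaxation move, as opposed to a field-driven one. For the BM model, Torres and Buceta (TB) measured equal roughness and dynamic exponents, which corresponds to a growth exponent $\beta=1$ \cite{TB13}. They later simulated a simplified version at $c=0.1$ \cite{TB}, and found $\pc\simeq0.887$, $\zeta\simeq1.585$, $\beta\simeq0.975$ and $\theta\simeq0.037$. They concluded that $\theta$ is small but positive and that the model behaves like those of the isotropic class. An exponent this small is hard to distinguish numerically from a jump of the velocity.

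Related behaviour has been seen in simulations of other systems. The QKPZ equation with negative nonlinearity shows a velocity jump \cite{JKK,Moglia}. Aar\~ao Reis \cite{Reis} found that deposition with a poisoning species has $\beta=1$ at its blocking transition, and explained this by directed percolation (DP) along the growth direction. This is the physical picture closest to ours. On the rigorous side, ballistic motion has been established for QEW-type lattice interfaces \cite{BT,DS} and for curvature flow through sparse obstacles \cite{FI}. Those dynamics have a comparison principle: an interface that starts ahead of another stays ahead. The TB rules lack this property, and we know of no earlier proof that the TB wall can move indefinitely at any $p<1$.

We prove the following results for the TB model. The observables are defined in Section~\ref{sec:model}.
\begin{itemize}
\item[(I)] \emph{Let $0\le c<1$. The wall is pinned if $p<\ps$, where $\ps\simeq0.593$ is the site percolation threshold of the square lattice. There are $p_1(c)<1$ and $v_1(c)>0$ such that the mean height obeys $\liminf_{t\to\infty}h(t)/t\ge v_1$ for all $p\ge p_1$.}
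\item[(II)] \emph{Let $c=0$ and $0<p<1$. Almost surely, each column of the wall either stops or has height $n_j(t)$ with}
\begin{equation}
\limsup_{t\to\infty}\frac{n_j(t)}{t}\ge v_0(p)=\frac{\kappa}{\ln(6/\kappa)}\;,\qquad\kappa=1-\sqrt p\;.\label{v0}
\end{equation}
\emph{A nonzero saturation velocity is at least $v_0(p)$, and also at least a constant $v_*>0$ independent of $p$. Hence $\theta=0$.}
\item[(III)] \emph{Let $c=0$ and $0<p<1$, and suppose that the velocity and the width behave as $t^{-\delta+o(1)}$ and $t^{\beta+o(1)}$, with $\beta>0$. If the wall is not pinned, then $\delta=0$. If $0<\delta<2$, then $2\beta+\delta=2$. The relation $\beta+\delta=1$ holds only if $\beta=1$ and $\delta=0$.}
\end{itemize}
Result (I) covers the value $c=0.1$ simulated by TB, while (II) and (III) do not. None of the results requires the value of $\pc$, or that the threshold be unique.

In Section~\ref{sec:model}, we define the model and derive two basic estimates. In Section~\ref{sec:scaling}, we relate the height reached in a jump to the time at which it occurs, and obtain (II) and (III). In Section~\ref{sec:phases}, we prove (I) and deduce the uniform constant $v_*$. Section~\ref{sec:concl} contains our conclusions.

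\section{The model\label{sec:model}}

Each site $(j,n)$ with $n\ge2$ independently holds a dipole with probability $p$, and a defect otherwise. Row $n=1$ consists of dipoles. A site $(j,n)$ is \emph{open} if both $(j,n)$ and $(j,n-1)$ hold dipoles. The wall has height $n_j(t)$ in column $j$, with $n_j(0)=1$. We take $j\in\mathbb Z$ unless a ring of $L\ge3$ columns is specified. Distances between sites are measured in the maximum norm.

We define the \emph{target} of column $j$ as
\begin{equation}
m_j=\max\bigl\{n_{j-1},\;n_j,\;n_{j+1},\;1+\min(n_{j-1},n_{j+1})\bigr\}\;.\label{target}
\end{equation}
It equals $n_{j+1}+1$ if $n_{j-1}=n_{j+1}\ge n_j$, and the largest of the three heights otherwise. The rules of Ref.~\cite{TB} can therefore be written as follows.
\begin{itemize}
\item[1.] At rate $c$, if $n_{j-1}+n_{j+1}-2n_j\ge2$ and $(j,n_j+1)$ is open, then $n_j\to n_j+1$.
\item[2.] At rate $1-c$, if $m_j>n_j$ and $(j,m_j)$ is open, then $n_j\to m_j$.
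\end{itemize}
The attempts are given by independent Poisson clocks, which is the continuous-time form of random sequential updating. The infinite system is well defined because, up to any finite time, the columns without attempts divide it into finite pieces.

Both $n_j$ and $m_j$ are nondecreasing in time, and a move of column $j$ leaves $m_j$ unchanged. The order between two walls is not preserved. For example, suppose that $(j,5)$ is open and $(j,8)$ is not. Rule 2 advances the middle column of the configuration $(5,1,1)$, but not that of $(8,1,1)$.

The mean height, velocity and width are
\[
h(t)=\langle n_j(t)\rangle\;,\qquad v(t)=\upd h/\upd t\;,\qquad W^2(t)=\langle n_j^2(t)\rangle-h^2(t)\;,
\]
where the averages are over disorder and clocks. The wall is \emph{pinned} if almost surely every column makes finitely many moves. It has saturation velocity $\vsat$ if $n_j(t)/t$ converges to this constant in probability. This holds, in particular, if $v(t)\to\vsat$ and $W(t)=o(t)$.

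\paragraph{Exposure.}
A site $\ba=(j,n)$ is \emph{visited} if $n_j(t)=n$ at some time, and $\tau(\ba)$ is the first such time. We write $\sigma(\ba)$ for the first time at which $m_j\ge n$. For $n\ge2$, the \emph{exposure} $\Lambda(\ba)$ is the time integral of the instantaneous rate at which column $j$ jumps to $\ba$. This rate never exceeds one.

We use a standard fact about point processes \cite{Bremaud}. Let $\mathcal N_t$ count the attempts selected by a rule that depends only on the disorder and the past, and let $\Lambda_t$ be their integrated rate. For $\mu\ge-1$, the process $(1+\mu)^{\mathcal N_t}\e^{-\mu\Lambda_t}$ is a nonnegative supermartingale starting at one, for each fixed disorder (with $0^0=1$).

Apply this to the jumps onto a fixed finite set $\Gamma$ of sites above row 1, with total exposure $\Lambda(\Gamma)$. All its sites can be visited only if they all hold dipoles, so
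\begin{equation}
\Bigl\langle(1+\mu)^{|\Gamma|}\,\e^{-\mu\Lambda(\Gamma)}\,\mathbf 1\{\Gamma\text{ visited}\}\Bigr\rangle\le p^{|\Gamma|}\;.
\end{equation}
The choices $\mu=39$ and $\mu=-\kappa$ give
\begin{align}
\Prob\bigl(\Gamma\text{ visited},\ \Lambda(\Gamma)\le|\Gamma|/40\bigr)&\le(\e/40)^{|\Gamma|}\;,\label{short}\\
\Prob\bigl(\Gamma\text{ visited},\ \Lambda(\Gamma)\ge y\bigr)&\le p^{|\Gamma|/2}\,\e^{-\kappa y}\;.\label{long}
\end{align}
We shall sum these bounds over paths, as is usual in first-passage percolation \cite{Kesten}.

\paragraph{Ancestral paths.}
A jump to $\ba=(j,n)$ is possible only when the wall occupies one of the five sites
\begin{equation}
(j\pm1,n)\;,\qquad(j\pm1,n-1)\;,\qquad(j,n-1)\;.\label{five}
\end{equation}
The \emph{parent} $\ba'$ of a visited site $\ba$ above row 1 is the earliest visited of these five, with ties broken in a fixed way. Thus
\begin{equation}
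\Lambda(\ba)\le\tau(\ba)-\tau(\ba')\;.\label{parent}
\end{equation}
Successive parents form the \emph{ancestral path} of $\ba$. It is self-avoiding, because its times decrease. It cannot cross a column without attempts before $\tau(\ba)$, so it is finite and ends in row 1. It meets every intermediate row.

If $n_j(t)=\ell+1$, the first $\ell$ sites of the ancestral path of $(j,\ell+1)$ lie above row 1 and have total exposure at most $t$. There are at most $5^\ell$ choices for them, and $5\e/40<1/\e$. Equation~(\ref{short}) yields the speed limit
\begin{equation}
\Prob\bigl(n_j(t)=\ell+1\bigr)\le\e^{-\ell}\qquad\text{for }\ell\ge40\,t\;.\label{speed}
\end{equation}

\section{Scaling properties\label{sec:scaling}}

The scaling description used in Ref.~\cite{TB} takes $\vsat\sim f^\theta$ for $f=p/\pc-1\to0^+$, and $v\sim t^{-\delta}$ and $W\sim t^\beta$ at $\pc$. It relates these exponents to the roughness exponent $\zeta$, the dynamic exponent $z$, and the exponents $\nu_\mathrm h$ and $\nu_\mathrm t$ of the vertical correlation length and the correlation time:
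\begin{equation}
\beta+\delta=1\;,\qquad\zeta=\beta z\;,\qquad\theta=\nu_\mathrm t-\nu_\mathrm h\;.\label{relations}
\end{equation}
We now derive constraints on these exponents from the evolution rules. Throughout this section $0<p<1$ and $c<1$. The idea is that field-driven activity cannot stay long in one row, because its lateral spreading soon meets a defect.

\paragraph{Time and height of a jump.}
We assign a \emph{trigger} to each visited site $\ba=(j,n)$ with $n\ge2$. If $\ba$ was reached by rule 1, or if $n=2$, the trigger is $(j,n-1)$. Otherwise $\sigma(\ba)>0$, and at that time a move of a neighbouring column raised $m_j$ to exactly $n$. By equation~(\ref{target}) this move ended in row $n$ or $n-1$, and we take its endpoint as the trigger.

Suppose that $\ba$ was reached by rule 2, and let $\ba'$ be its trigger. Then $\tau(\ba')=\sigma(\ba)$, which also holds for $n=2$ because $m_j(0)=2$. The jump to $\ba$ was available at rate at least $1-c$ from that time until $\tau(\ba)$. Therefore
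\begin{equation}
(1-c)\,[\tau(\ba)-\tau(\ba')]\le\Lambda(\ba)\;.
\end{equation}
Successive triggers form a self-avoiding path with the steps (\ref{five}), which ends in row 1 for the same reason as the ancestral path. Let $\Gamma$ be its part above row 1. Let $R(\ba)$ be the sum of the time differences over those of its steps that were made by rule 1. Adding the steps made by rule 2, we obtain
\begin{equation}
(1-c)\,[\tau(\ba)-R(\ba)]\le\Lambda(\Gamma)\;.\label{sum}
\end{equation}

The set $\Gamma$ consists of one horizontal segment in each of the rows $n,n-1,\dots,2$. Given the segments above it, a segment has at most three possible starting points. It has two possible directions if it contains more than one site. With a weight $\sqrt p$ per site, each row contributes at most
\[
3\Bigl(\sqrt p+2\sum_{i\ge2}p^{i/2}\Bigr)=\frac{3\sqrt p\,(1+\sqrt p)}{1-\sqrt p}\le\frac6\kappa\;.
\]
Summing equation~(\ref{long}) over $\Gamma$ and using (\ref{sum}), we find
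\begin{equation}
\Prob\bigl(\ba\text{ visited},\ \tau(\ba)-R(\ba)\ge t\bigr)\le(6/\kappa)^{n-1}\,\e^{-\kappa(1-c)t}\;.\label{main}
\end{equation}
The derivation also holds on a ring of any size.

Take $t=n/u$ with $0<u<(1-c)v_0$. The bound is then summable in $n$. By the Borel-Cantelli lemma, almost surely all but finitely many visited sites of a given column satisfy
\begin{equation}
\tau(\ba)-n/u<R(\ba)\le\tau(\ba)\;.\label{as}
\end{equation}

\paragraph{The velocity gap.}
Let $c=0$, so that $R=0$. Equation~(\ref{as}) gives $n>u\,\tau(\ba)$ eventually, for every $u<v_0$. This proves (\ref{v0}). Summing (\ref{main}) over $n\le ut$ gives the quantitative form
\begin{equation}
\Prob\bigl(\text{column $j$ jumps to a height $\le ut$ at some time $\ge t$}\bigr)\le\e^{-\gamma t}\;,\qquad\gamma=\kappa\Bigl(1-\frac u{v_0}\Bigr)\,.\label{lock}
\end{equation}

Suppose that $\vsat>0$, and fix $\rho>1$. With probability tending to one, column $j$ moves between times $t$ and $\rho t$. By (\ref{lock}), it then has $n_j(\rho t)>ut$ with probability tending to one. Hence $\rho\,\vsat\ge u$. Letting $\rho\to1$ and $u\to v_0$, we conclude that
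\begin{equation}
\vsat=0\qquad\text{or}\qquad\vsat\ge v_0(p)\;.\label{gap}
\end{equation}
The function $v_0$ is positive and decreasing on $(0,1)$. For example, $v_0>0.01$ for $p\le0.9$. Section~\ref{sec:phases} shows that the transition lies away from $p=1$. Thus $\vsat$ cannot vanish continuously, and $\theta=0$.

The gap also has a finite-size form. On a ring, the first move after time $t$ ends at a height at most $1+\max_jn_j(t)$. Moreover $\max_jn_j\le\bar n+\sqrt L\,w$, where $\bar n$ and $w$ are the mean height and width of the sample. So, with probability at least $1-L\e^{-\gamma t}$, either the wall has stopped for ever by time $t$, or
\begin{equation}
\bar n(t)\ge ut-1-\sqrt L\,w(t)\;.
\end{equation}
The slope $u$ does not depend on $L$, and the last term stops growing once the width saturates.

\paragraph{The exponents $\beta$ and $\delta$.}
We keep $c=0$ and suppose that $v(t)=t^{-\delta+o(1)}$. Equation~(\ref{speed}) gives $h(t)=O(t)$, so $\delta\ge0$. By (\ref{lock}) and Markov's inequality,
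\[
\Prob\bigl(\text{column $j$ moves during }(t,2t]\bigr)\le\e^{-\gamma t}+\frac{h(2t)}{ut}\;.
\]
If $\delta>0$, this is summable over $t=2^k$ and the wall is pinned. Therefore $\delta=0$ for a wall that is not pinned.

Next, let $\chi$ be the indicator that $m_j>n_j$ and $(j,m_j)$ is open. The rules give
\[
v=\langle(m_j-n_j)\chi\rangle\;,\qquad\frac{\upd\langle n_j^2\rangle}{\upd t}=\langle(m_j+n_j)(m_j-n_j)\chi\rangle\;.
\]
If $\chi=1$ at time $t$, then with probability $1/3$ column $j$ is updated before both its neighbours, and it jumps to $m_j(t)$. Equation~(\ref{lock}) therefore implies $\Prob(\chi=1,\,m_j\le ut)\le3\e^{-\gamma t}$. By (\ref{speed}), the values $m_j>40t+2$ also make an exponentially small contribution to both averages. Up to terms exponentially small in $t$, we obtain
\begin{equation}
u\,t\,v(t)\le\frac{\upd\langle n_j^2\rangle}{\upd t}\le(80\,t+4)\,v(t)\;.\label{moment}
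\end{equation}
For $0<\delta<2$, integration gives $\langle n_j^2\rangle=t^{2-\delta+o(1)}$. The term $h^2=t^{\max(2-2\delta,\,0)+o(1)}$ is negligible in comparison, so
\begin{equation}
2\beta+\delta=2\;.\label{new}
\end{equation}
If $\beta+\delta=1$ with $\beta>0$, then $0\le\delta<1$, and (\ref{new}) excludes $\delta>0$. This proves (III). At $c=0$, the only exponents compatible with the relations (\ref{relations}) are thus
\begin{equation}
\theta=\delta=0\;,\qquad\beta=1\;,\qquad\zeta=z\;,\qquad\nu_\mathrm h=\nu_\mathrm t\;.\label{exponents}
\end{equation}

\paragraph{The effect of relaxation.}
Let $0<c<1$, and suppose that $n_j(t)/t\to\vsat>0$ almost surely. Along the visited sites of column $j$, equation~(\ref{as}) gives
\begin{equation}
\frac1{\vsat}-\frac1{(1-c)\,v_0(p)}\le\liminf\frac{R(j,n)}{n}\le\limsup\frac{R(j,n)}{n}\le\frac1{\vsat}\;.\label{criterion}
\end{equation}
The time per row spent in field-driven steps stays bounded at the transition. The velocity tends to zero there if and only if the time per row spent waiting for rule 1 diverges.

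\section{Behaviour on either side of the depinning transition\label{sec:phases}}

We now fix any $c<1$ and prove (I), beginning with the pinned phase. If $(j,n)$ is visited and $n\ge2$, then $(j,n)$ and $(j,n-1)$ hold dipoles. The parent holds a dipole too, and is a nearest neighbour of one of them. So every visited site is joined to row 1 by a nearest-neighbour path of dipoles. For $p<\ps$, the probability that a site is connected to distance $n$ decays exponentially in $n$ \cite{Menshikov,AB}. Hence $n_j(\infty)$ has an exponential tail and the wall is pinned.

The moving phase is harder, because a growing part of the wall can be overtaken by a higher part that then stops at a group of defects. We use the hierarchy of sparse errors that originates with G\'acs \cite{Gacs}, counted by binary trees as in Ref.~\cite{DRS}. The speed limit takes the place of the comparison principle. To reach an obstacle the wall must spend time climbing, and in that time it spreads sideways far enough to pass around it.

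\paragraph{Bad sites.}
Let $A\ge8$ be a multiple of 4, to be chosen large, and put $S=5000A$ and $K=80S^2$. A site $\ba=(j,n)$ is
\begin{itemize}
\item \emph{fast} if it is visited, its ancestral path has at least $A$ steps, and the first $A$ of them take a total time less than $A/40$;
\item \emph{stalled} if $\sigma(\ba)<\infty$ and, at time $\sigma(\ba)+A$, both $n_j<n$ and $m_j<n+SA$.
\end{itemize}
A site is \emph{bad} if it is fast or stalled. If $(j,n)$ is not stalled, then
\begin{equation}
m_j(t)\ge n\quad\Longrightarrow\quad n_j(t+A)\ge n\ \text{ or }\ m_j(t+A)\ge n+SA\;.\label{follow}
\end{equation}

Call a set of sites \emph{separated} if their mutual distances exceed $4SA$. We claim that, for any fixed separated set of $\ell$ sites,
\begin{equation}
\Prob(\text{all are bad})\le\bigl(6\,\eta^{1/3}\bigr)^\ell\;,\qquad\eta=\max\bigl\{\e^{-(1-c)A},\,(SA+1)(1-p)\bigr\}\;,\label{product}
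\end{equation}
provided that $\eta\le1$. There are three types of bad site, and we bound the probability that $i$ given separated sites all have the same type.

The first type is a fast site. The first $A$ sites of the $i$ ancestral paths are disjoint. By (\ref{short}) and (\ref{parent}), the probability is at most $(5\e/40)^{iA}\le\e^{-iA}$.

The second type is a stalled site whose column has a rule-2 attempt during $(\sigma,\sigma+A]$. That attempt had its target in $[n,n+SA)$ and failed. So one of the $SA+1$ sites from $(j,n-1)$ to $(j,n+SA-1)$ holds a defect. These ranges are disjoint for separated sites, and the probability is at most $[(SA+1)(1-p)]^i$.

The third type is a stalled site with no such attempt. For separated stalled sites in the same column the intervals $(\sigma,\sigma+A]$ are disjoint, because the target is still below $n+SA$ when the interval of the lower site ends. Count the rule-2 attempts in the union of the $i$ intervals, each in its own column. There are none, although their integrated rate is $(1-c)Ai$. The supermartingale with $\mu=-1$ bounds the probability by $\e^{-(1-c)Ai}$.

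Each bound is at most $\eta^i$. Among $\ell$ bad sites, at least $\ell/3$ have the same type. There are at most $3\cdot2^\ell$ choices of type and subset, which proves (\ref{product}).

\paragraph{The hierarchy of scales.}
We define
\begin{equation}
r_0=A\;,\quad N_k=2^{k+4}K\;,\quad r_{k+1}=N_kr_k\;,\quad d_k=20Sr_k\;,\quad g_k=\bigl(\tfrac12+2^{-k-2}\bigr)r_k\;,
\end{equation}
so that
\begin{equation}
r_k/2\le g_k\le r_k\;,\qquad g_{k+1}=N_kg_k-2Kr_k\;.\label{gain}
\end{equation}
A site is \emph{$0$-good} if no bad site lies within distance $r_0$ of it. It is \emph{$(k+1)$-good} if the sites within distance $4Sr_{k+1}$ of it that are not $k$-good form a set of diameter at most $d_k$, possibly empty.

If a site is not $k$-good, there is a separated set of $2^k$ bad sites within distance $8Sr_k$ of it. This follows by induction. A site that is not $(k+1)$-good has two sites nearby that are not $k$-good and are more than $20Sr_k$ apart, so their two sets are more than $4Sr_k$ apart. The number $Q_k$ of sets that can arise in this way obeys
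\[
Q_0\le(2A+1)^2\;,\qquad Q_{k+1}\le(8Sr_{k+1}+1)^4\,Q_k^2\;.
\]
Since $\ln r_k=O\bigl((k+1)\ln A+k^2\bigr)$, we have $2^{-k}\ln Q_k\le C\ln A$ for an absolute constant $C$. Choose first $A$ large and then $p_1<1$ close to one, so that $6A^C\eta^{1/3}\le1/\e$ for $p\ge p_1$. Equation~(\ref{product}) then gives
\begin{equation}
\Prob(\text{a given site is not $k$-good})\le\exp(-2^k)\;.\label{sparse}
\end{equation}

\paragraph{The inductive statement.}
Two columns are \emph{linked at level $l$} at time $t$ if they are the ends of a sequence of columns, all of height at least $l$ at that time, in which consecutive columns differ by at most 2. A link persists at later times and at lower levels.

A visited site $\ba=(x,n)$ is \emph{$k$-regular} if it has the following two properties.
\begin{itemize}
\item[(a)] For each direction $\epsilon=\pm1$ there is a site $(x+\Delta x,n+\Delta n)$, visited by time $\tau(\ba)+3Ar_k$, such that
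\begin{equation}
|\Delta x|\le r_k\;,\qquad\Delta n\ge g_k\;,\qquad\epsilon\,\Delta x+\Delta n/S\ge g_k\;.\label{step}
\end{equation}
At time $\tau(\ba)+3Ar_k$, columns $x$ and $x+\Delta x$ are linked at level $n-r_k$.
\item[(b)] Every site $\ba'$ of the ancestral path of $\ba$ at distance at least $r_k$ from $\ba$ satisfies $\tau(\ba)-\tau(\ba')\ge g_k/40$.
\end{itemize}
We call an application of (a) a \emph{$k$-step} in direction $\epsilon$. The time bounds and the inequalities (\ref{step}) add over successive steps in one direction. We shall prove, by a deterministic induction, that
\begin{equation}
\text{every visited $k$-good site is $k$-regular.}\label{regular}
\end{equation}

For $k=0$, property (b) holds because $\ba$ is not fast. For (a), take $\epsilon=1$ by symmetry. Suppose that $n_{x+i}\ge n+i$ at some time, where $0\le i<g_0=3A/4$. This is true for $i=0$ at time $\tau(\ba)$. Apply (\ref{follow}) successively to the sites
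\[
(x+i+1,\,n+i)\;,\qquad(x+i+2,\,n+i)\;,\qquad(x+i+1,\,n+i+1)\;.
\]
As long as the first alternative in (\ref{follow}) occurs, equation~(\ref{target}) supplies the hypothesis of the next application. After a time $3A$ we then have $n_{x+i+1}\ge n+i+1$. If this succeeds for all $i<g_0$, we obtain (a) with $\Delta x=g_0$.

Otherwise, stop the first time that the second alternative occurs, say in column $j$. The columns $x,\dots,j-1$ have height at least $n$, and one of $j-1,j,j+1$ has height at least $n+SA-1$. This column is linked to $x$ at level $n$. It has $0\le\Delta x\le g_0+2\le r_0$ and $\Delta n/S\ge g_0$, so (a) holds again.

\paragraph{Passing an isolated obstacle.}
Write $r,g,d,N$ for $r_k,g_k,d_k,N_k$. The induction rests on the following statement.

\medskip
\noindent\emph{Let $\bw=(y,b)$ be visited, and suppose that every visited site whose distance from $\bw$ lies in $(d,Kr]$ is $k$-regular. Then, at time $\tau(\bw)+3AKr$, some column within distance $Kr$ of $y$ has height greater than $b+d$ and is linked to $y$ at level $b-Kr$.}
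\medskip

To prove it, put
\[
B=4d\;,\qquad H=2000AB\;,\qquad b_0=b-d-r-H\;,\qquad t_1=\tau(\bw)+24AB\;.
\]
Both $B$ and $H$ are multiples of $r$, and $Kr=SB=5000AB$. Let $J$ be the set of columns linked to $y$ at level $b_0-r$ at time $t_1$. We first show that $J$ is not contained in $(y-B,y+B)$.

Suppose that it is. Then $b_0-r\ge2$, since otherwise $J=\mathbb Z$. All visited sites of $J\times[b_0,b_0+H]$ are $k$-regular by hypothesis. If a site of $J\times[b_0,\infty)$ is visited by time $t_1$, its ancestral path stays in the columns of $J$ down to row $b_0$. In particular $J\times\{b_0\}$ has an earliest visited site $\bq$, and $\tau(\bq)\le\tau(\bw)$.

Let $\ba\in J\times[b_0+H,\infty)$ be visited by time $t_1$. Apply (b) to the first sites of its ancestral path in the rows $b_0+H,\,b_0+H-r,\dots,b_0+r$. This gives
\begin{equation}
\tau(\ba)\ge\tau(\bq)+\frac Hr\,\frac g{40}\ge\tau(\bq)+25AB\;.\label{ceiling}
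\end{equation}
Now make $8B/r$ successive $k$-steps from $\bq$ in direction $+1$. Each site reached is visited by time $\tau(\bq)+24AB\le t_1$, and the links in (a) place its column in $J$. By (\ref{ceiling}) it lies below row $b_0+H$. It is therefore $k$-regular, and the next step is allowed. By (\ref{step}), the total lateral displacement is at least $4B-H/S>2B$. This contradicts $J\subset(y-B,y+B)$.

It follows that $J$ contains a column $y_1$ with $B\le|y_1-y|\le B+1$. Start from the visited site $(y_1,n_{y_1}(t_1))$, and make $k$-steps in the direction away from $y$ until the row exceeds $b+d$. Until that happens, the total rise is at most $H+2d+2r\le2001AB$. By (\ref{step}), the displacement towards $y$ is then at most $2001AB/S<B/2$, so the sites stay farther than $d$ from $\bw$.

Each step rises by at least $r/2$, so there are at most $4002AB/r+1$ steps. The columns thus stay within $B+1+4002AB+r\le Kr$ of $y$, and every site from which a step is made is $k$-regular. The final site is visited by time
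\[
t_1+3A\,(4002AB+r)\le\tau(\bw)+3AKr\;.
\]
By that time all the links used hold at level $b_0-2r\ge b-Kr$. This proves the statement.

\paragraph{From one scale to the next.}
Assume (\ref{regular}) at scale $k$, and let $\ba=(x,n)$ be visited and $(k+1)$-good. Let $I$ be the set of sites within distance $4Sr_{k+1}$ of $\ba$ that are not $k$-good. Its diameter is at most $d$.

For (b), take the first sites of the ancestral path at distances $0,r,\dots,Nr$ from $\ba$. At most $d/r+1\le K$ of them belong to $I$. Applying (b) at scale $k$ to the others, we get an elapsed time of at least $(N-K)g/40\ge g_{k+1}/40$.

For (a), make $k$-steps from $\ba$ in direction $\epsilon$. If the current site belongs to $I$, use the statement on isolated obstacles instead of a step. This is needed at most once, since it leads above every row of $I$ and rows only increase. Stop after $N-K$ ordinary steps, or as soon as the total rise reaches $2Sr_{k+1}$.

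The total lateral displacement is at most $(N-K)r+Kr=r_{k+1}$. Before stopping, all sites within distance $Kr$ of the current site therefore lie within $4Sr_{k+1}$ of $\ba$, which justifies each operation. The time bounds add up to at most $3Ar_{k+1}$, and all links hold at level $n-Kr\ge n-r_{k+1}$. If the rise reaches $2Sr_{k+1}$, then (\ref{step}) at scale $k+1$ is immediate. Otherwise, equation~(\ref{gain}) gives
\[
\Delta n\ge(N-K)g\ge g_{k+1}\;,\qquad\epsilon\,\Delta x+\Delta n/S\ge(N-K)g-Kr\ge g_{k+1}\;.
\]
This completes the proof of (\ref{regular}).

\paragraph{Ballistic motion.}
Fix a column $j$ and let $p\ge p_1$. By (\ref{sparse}), (\ref{speed}) and the Borel-Cantelli lemma, two properties hold almost surely. For all large $k$, every site within distance $Sr_{k+1}$ of $(j,1)$ is $k$-good. For all large integers $t$, every column $i$ with $|i-j|\le t$ has $n_i(t)\le40t+1$.

Given a large integer $t$, choose $k$ with $6r_k\le t/(12A)<6r_{k+1}$. Put $r=r_k$ and $M=\lfloor t/(12Ar)\rfloor$. Then $6\le M<6N_k$ and $12AMr\le t\le14AMr$.

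Make $4M$ successive $k$-steps from $(j-Mr,1)$ in direction $+1$. Each site reached is visited by time $t$, and its column is within $5Mr\le t$ of $j$. The total rise is therefore at most $40t\le SMr/8\le Sr_{k+1}$. So the site is $k$-good and the next step is allowed. By (\ref{step}), the total lateral displacement is at least $2Mr-Mr/8>Mr$, and some step passes from a column $\le j$ to a column $\ge j+1$.

At least $M$ steps precede that step, so it starts at a height of at least $Mr/2$. Its link holds at level $Mr/2-r\ge Mr/3$ and must contain column $j$ or $j+1$. We conclude that, almost surely,
\begin{equation}
\liminf_{t\to\infty}\frac{\max\{n_j(t),n_{j+1}(t)\}}{t}\ge\frac1{42A}\;.
\end{equation}
Fatou's lemma and translation invariance give $\liminf h(t)/t\ge v_1=1/(84A)$, which proves (I).

Finally, let $c=0$. A nonzero saturation velocity is at least $v_0(p_1)$ for $p\le p_1$, by (\ref{gap}), and at least $v_1$ for $p\ge p_1$. Taking $v_*=\min\{v_0(p_1),v_1\}$ completes the proof of (II).

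\section{Conclusions\label{sec:concl}}

We have proved that the TB model has a pinned phase and a ballistic phase for every $c<1$, although its dynamics has no comparison principle. For the purely field-driven wall we have also determined the order of the transition. A jump made at time $t$ reaches a height proportional to $t$, apart from exponentially rare events and uniformly in the system size. The saturation velocity therefore has a gap, and the scaling relations admit only the exponents (\ref{exponents}). At $c=0$ the model belongs to neither of the two usual classes of continuous depinning.

The order of the transition at $c=0.1$ remains open, and we have not refuted the value $\theta\simeq0.037$ measured there. Rule 1 can restart a column that has long been at rest far below its neighbour, and our estimates do not bound this waiting time. Equation~(\ref{criterion}) shows that it is the only possible source of a positive $\theta$, and it can be measured directly in simulations. Extrapolation from $c=0$ calls for care, since BM observed different avalanche statistics at that value in their model \cite{BM}.

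We have not calculated $\zeta$. If the DP picture of Ref.~\cite{Reis} applies, $\zeta=z$ should equal the DP dynamic exponent $1.5807$ \cite{Jensen}, which lies within the error bar of the measured $\zeta=1.5851(68)$ \cite{TB}. This agreement leads us to conjecture that the exponents (\ref{exponents}) also hold at $c=0.1$.

\end{document}
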